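\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Malfatti's marble problem in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malfatti's marble problem asks for three non-overlapping circles of greatest total area in a triangle. Zalgaller and Los' (1994) showed that the greedy choice is best, and Melissen (1997) conjectured the same for any number of circles. For balls in a tetrahedron, the greedy choice is known to be best when there are two balls.

We solve the problem for three balls in an arbitrary tetrahedron by reducing it to a finite explicit list of arrangements. For flat regular pyramids the answer is Malfatti's arrangement, which is never optimal in the plane. We also prove that the spatial analogue of Melissen's conjecture is false in every bounded domain, and that for every $n\ge3$ it is false for $n$ balls in some tetrahedron.
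\end{abstract}

\section{Introduction}

\subsection{The marble problem}
In 1803 Malfatti \cite{Mal} asked how to cut three round columns from a triangular prism of marble with the least waste. In the cross-section this becomes the question: {\it which three non-overlapping circles in a given triangle have the greatest total area?}

Malfatti took three mutually tangent circles, one inscribed in each corner. Lob and Richmond \cite{LR} noticed in 1930 that one can do better in the equilateral triangle, and Goldberg \cite{Gol} found in 1967 that Malfatti's circles are never the best. The problem was solved by Zalgaller and Los' \cite{ZL}; see also Ninjbat \cite{Nin}. The answer is the {\it greedy} arrangement, in which the circles are chosen one after another, each as large as the previous ones permit.

\subsection{The greedy conjecture}
Melissen \cite{Mel} conjectured that the greedy arrangement maximizes the total area of $n$ circles in a triangle for every $n$. Ninjbat \cite{Nin} proved that it is best for two circles in a tangential polygon and proposed an extension of the conjecture. The history of the subject is surveyed by Andreatta, Bezdek and Boro\'nski \cite{ABB}.

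\subsection{The marble problem in space}
By a {\it domain} we mean a bounded connected open set $K\subset\R^3$. A {\it packing} in $K$ is a family of balls of positive radius whose interiors are disjoint and lie in $K$. For a packing $P$ with radii $r_1,\dots,r_n$ put
$$V(P):=r_1^3+\dots+r_n^3 .$$
We call $P$ {\it optimal} if no packing of $n$ balls in $K$ has a larger value of $V$. We call it {\it greedy} if its balls can be ordered so that each is a largest ball in $K$ that does not overlap the preceding ones.

For two balls in a tetrahedron the greedy packing is optimal \cite{ABB}. To our knowledge, the case of three or more balls has remained open.

In this paper we solve the case of three balls and show that the greedy principle fails in every domain in space. Our results do not decide the planar conjecture.

\section{Main theorems}

A {\it corner ball} of a tetrahedron touches exactly three faces, and so belongs to their common vertex. An {\it edge ball} touches exactly two faces.

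\begin{thm}
Every optimal packing of three balls in a tetrahedron consists of either
\begin{enumerate}
\item[(a)] three mutually tangent corner balls at three different vertices; or
\item[(b)] the inscribed ball, a corner ball touching it, and a third ball, which is a corner ball touching at least one of the first two or an edge ball touching both.
\end{enumerate}
Both types occur. Consider the regular triangular pyramid with inradius $1$ and base edge $2s$, where $s\ge\sqrt6$. There is a number $s_0\approx4.30$ such that the greedy packing is optimal for $s\le s_0$. For $s>s_0$ the only optimal packing consists of three equal, mutually tangent corner balls at the vertices of the base.
\end{thm}

The value $s=\sqrt6$ gives the regular tetrahedron. For $s=6$ the greedy radii are $1,\frac34,\frac34$, with $V=59/32=1.843\ldots$, while the optimal radii are $\frac67,\frac67,\frac67$, with $V=648/343=1.889\ldots$

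\begin{thm}
\ 
\begin{enumerate}
\item[(i)] For every $n\ge3$ there is a tetrahedron in which no greedy packing of $n$ balls is optimal.
\item[(ii)] Let $B_1,B_2,\ldots$ be any infinite packing in any domain $K\subset\R^3$. Then $\{B_1,\dots,B_n\}$ fails to be optimal for infinitely many $n$.
\end{enumerate}
\end{thm}

Part (ii) applies in particular to every greedy sequence in every tetrahedron. We do not know whether a greedy sequence must fail for all large $n$.

\subsection{Basic definitions}

\noindent{\bf Coordinates of a ball.} Let $T$ be a tetrahedron with vertices $V_0,\dots,V_3$ whose inscribed ball is the unit ball about the origin. The centre $c$ and the radius $r$ of any ball can be written uniquely as
$$c=\sum_i a_iV_i,\qquad r=1-\sum_i a_i .$$
Let $u_i$ be the outer unit normal of the face opposite $V_i$, and let $h_i$ be the altitude from $V_i$. Then
$$1-\langle c,u_i\rangle-r=\sum_j a_j\bigl(1-\langle V_j,u_i\rangle\bigr)=a_ih_i .$$
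So the ball lies in $T$ if and only if all $a_i\ge0$, that is, $r\le1$ and $c\in(1-r)T$. It touches the face opposite $V_i$ if and only if $a_i=0$.

The {\it rank} of a ball in $T$ is the number of its positive coordinates $a_i$. The inscribed ball, corner balls and edge balls have ranks $0$, $1$ and $2$, respectively.

\medskip

\noindent{\bf Contact graphs.} The {\it gap} between two balls is $|c-c'|-r-r'$. The {\it contact graph} of a packing has the balls as vertices, and joins two of them when their gap is zero.

\medskip

\noindent{\bf Irreducible packings.} Let each ball of a finite packing in $T$ move linearly in its coordinates, $a(t)=a+tz$, where $z_i=0$ whenever $a_i=0$. The family of velocities $z$ is a {\it flex} if the gap of every tangent pair has derivative zero at $t=0$. The packing is {\it irreducible} if its only flex is zero.

Flexes are the solutions of a homogeneous linear system. Counting its unknowns and equations, we see that in an irreducible packing
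\begin{equation}\label{count}
\text{sum of the ranks}\ \le\ \text{number of edges of the contact graph}.
\end{equation}

Reduction to contact graphs that admit no improving motion is a standard method for the Tammes problem \cite{SW,MT}. Rigid arrangements play this role in \cite{ZL,ABB}. Linear motions of balls in polyhedral containers are used by Connelly \cite{Con}.

\medskip

\noindent{\bf The tetrahedra $T_\varepsilon$.} Fix $n\ge3$ and put $k=n-3$. Let $D\subset\R^2$ be the triangle with vertices
$$v_0=\bigl(-k-\tfrac45,\,0\bigr),\qquad v_1=\tfrac1{\sqrt2}(1,1),\qquad v_2=\tfrac1{\sqrt2}(1,-1).$$
For small $\varepsilon>0$, denote by $T_\varepsilon$ the tetrahedron circumscribed about the unit ball whose base has the vertices $(v_i/\varepsilon,-1)$, $i=0,1,2$.

\medskip

\noindent{\bf Weights and layers.} For a packing $P$ and $\rho>0$ put
$$W_\rho(P):=\sum_{B\in P}\max\{r_B^3-\rho^3,\,0\}.$$
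We use the two values $\rho_1=1-\eta$ and $\rho_2=1/3$, where $\eta=10^{-9}$. Let $Z_L=[-L,L]^2\times[-1,1]$. An {\it $L$-layer} is a finite packing whose balls lie in the slab $\R^2\times[-1,1]$ and meet $Z_L$.

\subsection{Main lemmas}

\begin{lemma}
Every optimal packing in a tetrahedron is irreducible. If it has three balls, then it is of type {\rm(a)} or {\rm(b)}.
\end{lemma}

\begin{lemma}
For the pyramid of Theorem 1 put
$$R=\sqrt{1+4s^2/3},\qquad q=\frac{R-1}{R+1},\qquad m=\frac s{s+1}.$$
The maximum of $V$ for three balls is $\max\{1+2q^3,\,3m^3\}$. The first value is that of the greedy packing. The second is larger exactly when $s>s_0$, and is then attained only by the corner balls of radius $m$ at the three base vertices.
\end{lemma}

\begin{lemma}
For all sufficiently small $\varepsilon$, no greedy packing of $n$ balls in $T_\varepsilon$ is optimal.
\end{lemma}

\begin{lemma}
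There are a number $L$ and finite packings $Q_1,Q_2$ in $Z_L$ such that every $L$-layer $P$ satisfies
$$W_{\rho_i}(P)\le W_{\rho_i}(Q_i)-1\quad\text{for at least one } i\in\{1,2\}.$$
\end{lemma}

\begin{lemma}
Suppose that some domain contains a packing $B_1,B_2,\ldots$ such that $\{B_1,\dots,B_n\}$ is optimal for all $n\ge n_0$. Then for every $L$ and all finite packings $Q_1,Q_2$ in $Z_L$ there is an $L$-layer $P$ with
$$W_{\rho_i}(P)> W_{\rho_i}(Q_i)-1\quad\text{for both } i=1 \text{ and } i=2.$$
\end{lemma}

Theorem 1 follows from Lemmas 1 and 2, and Theorem 2(i) from Lemma 3. By Lemma 4 the conclusion of Lemma 5 is false. Hence so is its hypothesis, which proves Theorem 2(ii). It remains to prove the lemmas.

\section{Proof of Lemma 1}

Optimal packings in $T$ exist for every $n$. Indeed, $V$ attains its maximum if zero radii are allowed. No radius vanishes at a maximum, because finitely many balls do not fill $T$.

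\subsection{Irreducibility}
Suppose that an optimal packing $P$ has a nonzero flex, and let $P(t)$ be the corresponding motion. Each gap is a convex function of $t$. For a tangent pair, its value and its derivative vanish at $t=0$, so it remains nonnegative. The other gaps, the radii and the positive coordinates remain positive for small $|t|$. Hence $P(t)$ is a packing in $T$ for small $t$ of either sign.

If some radius varies, then $V(P(t))$ is strictly convex and cannot have a maximum at $t=0$. So all radii are constant, and $P(t)$ is optimal.

The relative velocity of the centres of a tangent pair is now orthogonal to the line joining them. The two balls therefore separate unless they have the same velocity $z$. Fix a small $t\ne0$. Then $z$ is constant on each connected component of the contact graph of $P(t)$. Choose a component and an index $i$ with $z_i\ne0$ on it. All balls of this component have $a_i>0$, so none of them touches the face opposite $V_i$.

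Apply to this component a homothety with centre $V_i$ and ratio slightly greater than $1$. The result is a packing in $T$ with a larger value of $V$, a contradiction.

\subsection{Three balls}
Let $P$ be an optimal packing of three balls. By (\ref{count}), the sum of the ranks is at most $3$.

Suppose first that $P$ does not contain the inscribed ball. Then all three balls are corner balls and all three pairs are tangent. Assume that two of them, $A$ and $A'$, belong to the same vertex $V_i$ and have coordinates $a<a'$. Let $A_x$ be the corner ball at $V_i$ with coordinate $x$.

The gap between $A_x$ and the third ball is convex in $x$ and vanishes at $a$ and $a'$. So it is nonnegative for $x<a$. The gap between $A_x$ and $A'$ is $(a'-x)|V_i|+x+a'-2$, which is positive for $x<a$ because $|V_i|>1$. Thus $A$ can be replaced by a larger ball $A_x$. This contradiction shows that $P$ is of type (a).

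Suppose now that $P$ contains the inscribed ball. By (\ref{count}), either the other two ranks are $1,1$ and there are at least two edges, or they are $1,2$ and there are three edges. In both cases $P$ is of type (b). \qed

\subsection{The list of candidates}
By irreducibility, an optimal triple is a nondegenerate solution of its tangency equations. For type (a) these are the three equations
$$|a_iV_i-a_jV_j|+a_i+a_j=2 .$$
They become quadratic after squaring, so there are at most eight such solutions for each of the four triples of vertices.

For type (b), the second ball has coordinate $2/(1+|V_i|)$. The third is found from one quadratic equation, or from two quadratic equations whose difference is linear. Thus in any given tetrahedron the maximum is found by comparing finitely many explicit candidates, after discarding those that are not packings in $T$.

\section{Proof of Lemma 2}

\subsection{The maximum}
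Let $V_0$ be the apex. For distinct base vertices $V_i,V_j$ we have
$$|V_i|=R\ge3,\qquad \langle V_i,V_j\rangle=1-\frac{2s^2}3\le-3,$$
and for the apex
$$|V_0|=-\langle V_0,V_i\rangle=\frac{s^2+3}{s^2-3}\le3 .$$
The centres of two balls with radii $1-a$ and $1-b$ lie in $aT$ and $bT$. Their distance is therefore at most
$$\max_{0\le i,j\le3}|aV_i-bV_j|=|aV_1-bV_2| .$$
So if the balls do not overlap, then
$$\psi(a,b):=|aV_1-bV_2|+a+b\ge2 .$$
For corner balls at different base vertices this condition is also sufficient.

On the quadrant $a,b\ge0$ the function $\psi$ is convex and strictly increasing in each variable. Moreover,
$$\psi(0,1-q)=\psi(1-m,1-m)=2 .$$
For $0\le a\le1-m$ define $\beta(a)$ by $\psi(a,\beta(a))=2$. This function is concave and decreases from $1-q$ to $1-m$.

Let $1-a$ be the largest radius in a packing $P$ of three balls. If $a\ge1-m$, then $V(P)\le3m^3$. Otherwise
$$V(P)\le(1-a)^3+2\bigl(1-\beta(a)\bigr)^3 .$$
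The right side is strictly convex on $[0,1-m]$, with values $1+2q^3$ and $3m^3$ at the ends. (For two circles, a convexity argument of this kind appears in \cite{Mel,ABB}.)

The value $3m^3$ is attained by three corner balls of radius $m$ at the base vertices. The largest balls that do not overlap the inscribed ball are the corner balls of radius $q$ at the vertices with $|V_i|=R$. They do not overlap one another, since $q\le m$. So the greedy packing has $V=1+2q^3$. This proves the formula for the maximum.

If $3m^3>1+2q^3$, then all radii of an optimal packing equal $m$. By Lemma 1 it is of type (a), and tangency forces $|V_i-V_j|=2s$ for its three vertices. In this case $s>\sqrt6$, as we check below. Then the lateral edges are shorter than $2s$, so the three vertices are those of the base.

\subsection{The transition}
We have $s=\sqrt{3q}/(1-q)$, which increases with $q\in[\frac12,1)$. Define $u\in(0,1)$ by $3u^3=1+2q^3$. Since
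$$\frac1m-1=\frac{1-q}{\sqrt{3q}},\qquad \frac1u-1=\frac{2(1-q)(1+q+q^2)}{3(u+u^2+u^3)},$$
the inequality $m>u$ is equivalent to
$$\Phi(q):=\frac{2\sqrt q\,(1+q+q^2)}{\sqrt3\,(u+u^2+u^3)}>1 .$$
Using $1+2q^3\ge3q^2$, we get
$$\frac{q\,\Phi'(q)}{\Phi(q)}=\frac12+\frac{q+2q^2}{1+q+q^2}-\frac{1+2u+3u^2}{1+u+u^2}\cdot\frac{2q^3}{1+2q^3}\ \ge\ \frac12+q-\frac{4q}3>0 .$$
So $\Phi$ is increasing. For $s=\sqrt6$ we have $3m^3<1.08<\frac54=1+2q^3$, and for $s=6$ we have $3m^3=\frac{648}{343}>\frac{59}{32}=1+2q^3$. Hence there is exactly one transition point $s_0$. \qed

\medskip

\noindent{\bf Remark.} In the regular tetrahedron all four vertices are equivalent, so the same convexity argument applies to four balls. The maximum is $\max\{1+3q^3,4m^3\}=4m^3=1.432\ldots$, whereas the greedy packing gives $1.375$.

\section{Proof of Lemma 3}

\subsection{A planar problem}
Define the {\it cost} of a point $p\in\R^2$ by $\|p\|=\min\{\lambda\ge0: p\in\lambda D\}$. Put $p_j=(-j,0)$ for $0\le j\le k$.

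\begin{prop}\label{plane}
For $1\le j\le k$, the only point of cost at most $\|p_j\|$ at distance at least $1$ from $p_0,\dots,p_{j-1}$ is $p_j$. The only points of cost at most $1$ at distance at least $1$ from $p_0,\dots,p_k$ are $v_1$ and $v_2$.
\end{prop}

\begin{proof}
All points in question lie in $D$, and $\|p_j\|<1=\|v_1\|=\|v_2\|$. A point $(x,y)\in D$ satisfies $x\le1/\sqrt2$ and $|y|\le1/\sqrt2$. If $x\ge0$, its distance from $p_0$ is less than $1$ unless it is $v_1$ or $v_2$. If $x$ is within $1/2$ of the abscissa of one of the given points, its squared distance from that point is at most $3/4$.

In the first assertion, the remaining points have the form $(-j+u,y)$ with $|y|\le u\le1/2$. Their squared distance from $p_{j-1}$ is at most $(1-u)^2+u^2$, which is less than $1$ unless $u=0$.

In the second assertion, the remaining points have the form $(-k-\frac45+u,y)$ with $|y|\le u\le\frac3{10}$. Their squared distance from $p_k$ is at most $(\frac45-u)^2+u^2<1$.
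\end{proof}

Let $C$ be the total cost of the $n$ points $p_0,\dots,p_k,v_1,v_2$. Move all the $p_j$ to the left by a small distance $x$. Replace $v_1,v_2$ by $\sigma v_1,\sigma v_2$, where
$$\sigma^2+\sqrt2\,\sigma x+x^2=1,\qquad \sigma=1-x/\sqrt2+O(x^2).$$
All mutual distances remain at least $1$, and the total cost changes by
$$\Bigl(\frac{k+1}{k+4/5}-\sqrt2\Bigr)x+O(x^2)\le\Bigl(\frac54-\sqrt2\Bigr)x+O(x^2)<0 .$$
After a slight dilation we obtain $n$ points with mutual distances greater than $1$ and total cost $C'<C$.

\subsection{Passage to the tetrahedron}
The lateral faces of $T_\varepsilon$ make angles $O(\varepsilon)$ with the base. So $T_\varepsilon$ lies over its base and has bounded height, and $\varepsilon T_\varepsilon\to D\times\{0\}$ as $\varepsilon\to0$.

Write the radius of a ball as $1-2\varepsilon b$. The admissible centres form the set $2b\,\varepsilon T_\varepsilon$, which tends to $2bD\times\{0\}$. This has two consequences.
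\begin{enumerate}
\item If balls in $T_\varepsilon$ have bounded parameters $b$, then along a subsequence $b$ converges and the centres tend to a point $(2p,0)$ with $\|p\|\le\lim b$. Non-overlapping balls give points $p$ at distance at least $1$.
\item Every $p\in\R^2$ is obtained in this way from balls with $b=\|p\|$. If two limit points are at distance greater than $1$, the corresponding balls do not overlap for small $\varepsilon$.
\end{enumerate}
By (2), the tetrahedron $T_\varepsilon$ contains a packing of $n$ balls with
$$V=n-6\varepsilon C'+o(\varepsilon).$$

Now take any sequence $\varepsilon\to0$ and any greedy packings in $T_\varepsilon$. The first ball is the inscribed ball and gives $p_0$. Suppose that the first $j\le k$ balls give $p_0,\dots,p_{j-1}$. Applying (2) to $\lambda p_j$ with $\lambda>1$, we see that the next greedy ball has $\limsup b\le\|p_j\|$. By (1) and Proposition \ref{plane}, it gives $p_j$, and $b\to\|p_j\|$.

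In the same way, along a subsequence the last two balls give $v_1$ and $v_2$ in some order, with $b\to1$. Here we use $|v_1-v_2|>1$. So along this subsequence the greedy packings have
$$V=n-6\varepsilon C+o(\varepsilon).$$
Since $C'<C$, they are eventually not optimal. The original sequence was arbitrary, and the lemma follows. \qed

\section{Proof of Lemma 4}

The idea is that the weight $W_{\rho_1}$ calls for a hexagonal layer of unit balls, while for $W_{\rho_2}$ a square layer does better, because its holes are larger.

\subsection{An area estimate}
We need a classical estimate of Fejes T\'oth \cite[Ch.~III]{FT}, and include its short proof.

\begin{prop}\label{area}
If $N$ points in the plane have mutual distances at least $2\lambda$, then the discs of radius $2\lambda/\sqrt3$ about them cover an area of at least $\sqrt{12}\,\lambda^2N$.
\end{prop}

\begin{proof}
No point is interior to three of the discs, since two of the three centres would subtend an angle of at most $120^\circ$ there and be closer than $2\lambda$. Hence the circular segments cut from one disc by the bisectors between its centre and the other centres do not overlap.

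Each such segment has central angle $\theta\le\pi/3$. Removing it leaves the fraction $\sin\theta/\theta\ge3\sqrt3/(2\pi)$ of the corresponding sector. So the part of each disc in its own Voronoi cell has area at least $\frac{3\sqrt3}{2\pi}\cdot\frac{4\pi\lambda^2}3=\sqrt{12}\,\lambda^2$.
\end{proof}

\subsection{The two packings}
Put $A=4L^2$. All constants implied by $O(L)$ below are absolute, since $\eta$ is fixed.

Let $Q_1$ consist of the unit balls in $Z_L$ centred on a triangular lattice of edge $2$ in the middle plane. It has $A/\sqrt{12}+O(L)$ balls.

Let $Q_2$ consist of those of the following balls that lie in $Z_L$: the unit balls with centres $(2i,2j,0)$, and the balls of radius $\frac12$ with centres $(2i+1,2j+1,\pm\frac12)$, where $i,j\in\mathbb Z$. This is a packing, because $1+1+\frac14=(\frac32)^2$. We have
\begin{equation}\label{square}
W_{\rho_2}(Q_2)=\frac A4\Bigl(1+\frac28-\frac3{27}\Bigr)+O(L)=\frac{41}{144}A+O(L),\qquad \frac{41}{144}>0.284 .
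\end{equation}

\subsection{Comparison}
Let $P$ be an $L$-layer with $W_{\rho_1}(P)>W_{\rho_1}(Q_1)-1$. We bound $W_{\rho_2}(P)$ from above. Call a ball of $P$ {\it large} if $r>1-\eta$, {\it medium} if $0.334<r\le1-\eta$, and {\it small} if $\frac13<r\le0.334$. The other balls have weight zero.

Project the centres to the middle plane. The heights of the centres of two balls with radii $r,r'$ differ by at most $2-r-r'$. So the squared distance between their projections is at least
\begin{equation}\label{proj}
(r+r')^2-(2-r-r')^2=4(r+r'-1).
\end{equation}
Let $S=[-L-3,L+3]^2$. This square has area $A+O(L)$ and contains all the discs considered below.

\medskip

\noindent{\bf Large balls.} Let $N$ be their number. Since all radii are at most $1$, we have $W_{\rho_1}(P)\le N(1-\rho_1^3)$. Our assumption on $P$ therefore gives
$$N\ge A/\sqrt{12}-O(L).$$
By (\ref{proj}), Proposition \ref{area} applies to their projected centres with $\lambda^2=1-2\eta$. Let $U$ be the union of the discs in that proposition. Its area is at least $\sqrt{12}(1-2\eta)N$. It follows that
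\begin{equation}\label{free}
\operatorname{area}(S\setminus U)\le2\eta A+O(L),\qquad N\le\frac{A}{\sqrt{12}\,(1-2\eta)}+O(L).
\end{equation}
Each large ball contributes at most $26/27$ to $W_{\rho_2}(P)$. Together they contribute at most $0.278A+O(L)$.

\medskip

\noindent{\bf Medium balls.} By (\ref{proj}), the projected centre of a medium ball is at distance at least
$$2\sqrt{0.334-\eta}>\frac2{\sqrt3}+10^{-3}$$
from that of every large ball. So the disc of radius $10^{-3}$ about it lies in $S\setminus U$.

A vertical line through this disc meets the medium ball in a chord longer than $2/3$. As the slab has thickness $2$, no point lies in three such discs. By (\ref{free}), the number of medium balls is at most
$$\frac{4\eta A}{10^{-6}\pi}+O(L)\le0.002A+O(L).$$
Each of them contributes less than $1$.

\medskip

\noindent{\bf Small balls.} For these balls $r^3-\frac1{27}\le(1-1.002^{-3})r^3\le0.006\,r^3$. All balls of $P$ lie in $S\times[-1,1]$, so comparing volumes gives $\sum r^3\le A/2+O(L)$. Hence the small balls contribute at most $0.003A+O(L)$.

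\medskip

Altogether $W_{\rho_2}(P)\le0.283A+O(L)$. By (\ref{square}), this is at most $W_{\rho_2}(Q_2)-1$ once $L$ exceeds an absolute constant. \qed

\section{Proof of Lemma 5}

Let $K$ be the domain and $\mathcal B=\{B_1,B_2,\ldots\}$. The radii $r_j$ tend to zero, since $K$ is bounded. We find the required layer in the narrow space between two tangent balls.

\medskip

\noindent{\bf The exchange inequality.} Let $Q$ be a finite packing in $K$ with exactly $n$ balls of radius greater than $\rho$, and suppose that $n\ge n_0$. Since $\{B_1,\dots,B_n\}$ is optimal,
\begin{equation}\label{exch}
W_\rho(Q)\le\sum_{j\le n}(r_j^3-\rho^3)\le W_\rho(\mathcal B).
\end{equation}
The hypothesis of the lemma is invariant under similarities, so (\ref{exch}) also holds after any rescaling.

\medskip

\noindent{\bf Two tangent balls.} For $n\ge n_0$, the ball $B_{n+1}$ is a largest ball in $K$ that does not overlap $B_1,\dots,B_n$. As $r_n\to0$, the union of $\mathcal B$ is dense in $K$.

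The domain $K$ is connected and contains the interiors of $B_1$ and $B_2$. So it contains a point of the sphere $\partial B_1$. Take an open neighbourhood $G$ of this point whose closure lies in $K$. Finitely many balls of $\mathcal B$ cannot cover $G$, because each ball other than $B_1$ meets $\partial B_1$ in at most one point. By density, infinitely many balls meet $G$.

Hence some ball $B=B_{n+1}$ with $n\ge n_0$ has positive distance from $\partial K$. It cannot be enlarged, so it touches an earlier ball $B'$, and the point of tangency lies in $K$.

\medskip

\noindent{\bf Rescaling.} Choose $\delta\in(0,1)$ so small that
\begin{equation}\label{shrink}
W_{\rho_i}\bigl((1-\delta)Q_i\bigr)>W_{\rho_i}(Q_i)-1,\qquad i=1,2 .
\end{equation}
Make the common tangent plane of $B$ and $B'$ horizontal. Consider a vertical segment joining the two spheres at a small distance $x$ from the point of tangency. Translate its midpoint to the origin and dilate it to length $2-\delta$.

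As $x\to0$, the ratio of the dilation tends to infinity, and the tangent planes at the ends of the segment become horizontal. So the images of $B$ and $B'$ converge, on bounded sets, to the half-spaces $z\ge1-\delta/2$ and $z\le-1+\delta/2$.

Fix a sufficiently small $x$ and keep the same names for the rescaled objects. Then:
\begin{enumerate}
\item the box $(1-\delta)Z_L$ lies in $K$ and misses $B\cup B'$;
\item every point within distance $4$ of $Z_L$ with $|z|\ge1$ is interior to $B$ or $B'$;
\item the balls $B_1,\dots,B_{n_0}$ have radii greater than $2$.
\end{enumerate}

\noindent{\bf The layer.} Let $P$ consist of the balls of $\mathcal B$, other than $B$ and $B'$, that have radius greater than $1/3$ and meet $Z_L$. This is a finite packing.

If a ball of $P$ had radius at least $2$, it would contain a ball of radius $2$ meeting $Z_L$. By (2), that ball would overlap $B$ or $B'$. Hence every ball of $P$ lies within distance $4$ of $Z_L$, and by (2) it lies in the slab $|z|\le1$. So $P$ is an $L$-layer.

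Fix $i\in\{1,2\}$. From the balls of $\mathcal B$ of radius greater than $1/3$ remove those of $P$, and add those of $(1-\delta)Q_i$. By (1), the result is a finite packing $Q$ in $K$. By (3), it still contains $B_1,\dots,B_{n_0}$. So (\ref{exch}) applies with $\rho=\rho_i$ and gives
$$W_{\rho_i}(\mathcal B)-W_{\rho_i}(P)+W_{\rho_i}\bigl((1-\delta)Q_i\bigr)=W_{\rho_i}(Q)\le W_{\rho_i}(\mathcal B).$$
Together with (\ref{shrink}), this yields $W_{\rho_i}(P)>W_{\rho_i}(Q_i)-1$ for both values of $i$. \qed

\end{document}
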